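# A Short Proof of the Deterministic Equivalent for MISO Channels with Per-User Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner, Couillet, Debbah and Slock base their large system analysis of linear precoding on a deterministic equivalent for the resolvent of a Gram matrix whose columns have different covariances. We give a short, self-contained proof of that theorem. Starting from any admissible solution of the fixed-point equations, we exchange the terms of the deterministic equivalent, one at a time, for the random rank-one terms. The error obeys a scalar recursion $\delta_k\le(1+C/N)\delta_{k-1}+CN^{-3/2}$, which gives almost sure convergence at every $z\in\mathbb C\setminus[0,\infty)$. The same estimate shows that the solution is unique and is a Stieltjes transform. The proof needs no approximate fixed-point equation, no stability analysis and no analytic continuation.

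## I. Introduction

In a multiple-input single-output (MISO) broadcast channel, different users generally see different transmit correlations. Under regularized zero-forcing precoding, their performance is governed by traces of the resolvent of $\sum_i\mathbf x_i\mathbf x_i^{\mathsf H}$, where the channels $\mathbf x_i$ are independent and their covariances need not commute. The main theorem of Wagner et al. [1, Theorem 1] approximates these traces through a system of coupled equations, one per user. The performance formulas of [1] all rest on it. This paper gives a simpler proof of that theorem.

### A. Related Literature

The proof in [1] follows the resolvent method of [2], [3] and has three stages.

1. The random traces are shown to satisfy the system approximately. This uses a random auxiliary matrix and four families of error terms.
2. An exact solution is built by an iteration that preserves Stieltjes transforms and contracts far from the real axis. Vitali's theorem extends it to all $z$, and uniqueness for $z<0$ is drawn from the theory of interference functions [4].
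3. The approximate and exact solutions are compared, by a stability estimate, a union bound over the users and Vitali's theorem again.

Yin [5] lowers the moment assumption from eight to four by adding a truncation to a similar resolvent expansion. Yaskov [6] has a short proof of the isotropic case, in which the system is a single quadratic equation. Louart [7] treats arbitrary covariances under assumptions on quadratic forms alone, with better rates than ours. These proofs also pass through an approximate equation, whose solution must then be identified.

Our argument belongs to another line of work. Adding rank-one terms one by one goes back to Marchenko and Pastur [8], and exchanging summands is Lindeberg's method (see [9]). Following a path along which the predicted resolvent is constant is the idea of the method of characteristics (see [10]). Two works are particularly close to ours.

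- For a common covariance, Cheng and Montanari [11] insert the samples one at a time while adaptively reducing a multiple of that covariance, and they control the resulting process by martingale methods. See also the interpolation of Cheng [12].
- Louart [7] successively replaces classes of columns by deterministic terms. The coefficients of these terms are expectations of random quantities, and a stability estimate for the fixed-point equations completes the comparison.

Three further devices are borrowed. The block enlargement of Appendix I-C was used by Couillet, Debbah and Silverstein [13] to construct solutions of a related system. Matrices with positive real part are used for such equations in [14]. Lemma 3 is a case of the Bai–Silverstein inequality [15, Lemma B.26], and we include its martingale proof.

### B. Contributions of the Present Work

The theorem is due to [1], and our contribution is the proof. We take the coefficients of the exchange to be an *exact* solution of the system, and we keep them fixed throughout. This has three consequences.

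- Each exchange is controlled by the error already accumulated. One induction therefore replaces stages 1 and 3, for real and complex $z$ alike.
- The induction bounds the random error itself in $L^4$. Almost sure convergence follows with no union bound and no concentration inequality for the resolvent.
- The induction applies to every admissible solution. Of stage 2, only existence at a single point $z$ is needed beforehand, and Brouwer's theorem supplies it. Uniqueness and the Stieltjes property follow from the estimate.

Beyond elementary linear algebra and probability, the proof uses only Brouwer's fixed-point theorem and Helly's selection theorem.

Section II fixes the model, Section III states the results and Section IV concludes. Appendix I contains the proof, and Appendix II proves the three lemmas it uses.

*Notation:* For an $N\times N$ matrix, $\langle\mathbf A\rangle\triangleq\frac1N\operatorname{tr}\mathbf A$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, so $|\langle\mathbf A\rangle|\le\|\mathbf A\|$. We write $\mathbf A\succeq0$ if $\mathbf A$ is Hermitian nonnegative definite, and $\|X\|_p\triangleq(E|X|^p)^{1/p}$ for a scalar random variable $X$. Let $\mathcal D\triangleq\mathbb C\setminus[0,\infty)$. A *Stieltjes transform* is a function $z\mapsto\int(\lambda-z)^{-1}\mu(d\lambda)$ on $\mathcal D$, where $\mu$ is a finite nonnegative measure on $[0,\infty)$.

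## II. System Model

For each $N$, let $n=n(N)$ and
$$
\mathbf B_N=\mathbf S_N+\sum_{i=1}^n\mathbf x_i\mathbf x_i^{\mathsf H},\qquad \mathbf x_i=\boldsymbol\Psi_i\mathbf y_i,\qquad\boldsymbol\Theta_i=\boldsymbol\Psi_i\boldsymbol\Psi_i^{\mathsf H}.
$$
The matrices $\mathbf S_N\succeq0$ and $\boldsymbol\Psi_i\in\mathbb C^{N\times r_i}$ are deterministic, and the vectors $\mathbf y_i\in\mathbb C^{r_i}$ are independent. For a deterministic $\mathbf Q_N\in\mathbb C^{N\times N}$, we study
$$
m_{\mathbf B_N,\mathbf Q_N}(z)\triangleq\big\langle\mathbf Q_N(\mathbf B_N-z\mathbf I_N)^{-1}\big\rangle,\qquad z\in\mathcal D .
$$
In the broadcast channel, $N$ counts antennas, $n$ counts users and $-z$ is the regularization parameter.

**Assumption 1.** There are constants $c,\theta,q$ such that $n/N\le c$, $\max_i\|\boldsymbol\Theta_i\|\le\theta$ and $\|\mathbf Q_N\|\le q$ for all large $N$.

**Assumption 2.** The entries $y_{ia}$ of each $\mathbf y_i$ are independent, with mean zero and variance $1/N$. There is a constant $\nu$ such that $\|\sqrt N y_{ia}\|_8\le\nu$ for all $i,a$ and all large $N$.

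**Remark 1.** These assumptions cover those of [1, Theorem 1], where the independence of the columns, the non-randomness of $\mathbf S_N$ and the uniformity in $i$ are implicit. We need no identical distributions, no condition on the $r_i$ and no lower bound on $n/N$. As in [1], $\|\mathbf S_N\|$ is unrestricted. The half-line $\mathbb R^+$ in that theorem must be read as containing the origin, since $\mathbf B_N$ can be singular.

## III. A Deterministic Equivalent of the Stieltjes Transform

For $\mathbf e=(e_1,\dots,e_n)$, define
$$
\mathbf T(z,\mathbf e)\triangleq\Bigg(\frac1N\sum_{j=1}^n\frac{\boldsymbol\Theta_j}{1+e_j}+\mathbf S_N-z\mathbf I_N\Bigg)^{-1}.
$$
The fixed-point system of [1] is
$$
e_i=\langle\boldsymbol\Theta_i\mathbf T(z,\mathbf e)\rangle,\qquad i=1,\dots,n.\tag{1}
$$

Every $z\in\mathcal D$ has a unique representation $z=-|z|\omega^2$ with $|\omega|=1$ and $\Re\omega>0$. Set
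$$
\mathcal H_z\triangleq\{e\in\mathbb C:\Re(\omega e)\ge0\},\qquad L\triangleq\frac{\max(1,|z|^{-1})}{\Re\omega}.\tag{2}
$$
By Lemma 1, $\mathbf T(z,\mathbf e)$ is defined for all $\mathbf e\in\mathcal H_z^n$, and the half-plane $\mathcal H_z$ contains the value at $z$ of every Stieltjes transform. For $z<0$ it is the closed right half-plane.

**Theorem 1** (Wagner, Couillet, Debbah and Slock [1]).

(i) For every $N$ and every $z\in\mathcal D$, the system (1) has exactly one solution $\mathbf e_N(z)=(e_{N,1}(z),\dots,e_{N,n}(z))$ in $\mathcal H_z^n$. The functions $e_{N,i}$ are Stieltjes transforms, and no other Stieltjes transforms solve (1). For $z<0$, $\mathbf e_N(z)$ is the unique nonnegative solution.

(ii) Let $m^\circ_{\mathbf B_N,\mathbf Q_N}(z)\triangleq\langle\mathbf Q_N\mathbf T(z,\mathbf e_N(z))\rangle$. Under Assumptions 1 and 2, for every $z\in\mathcal D$,
$$
m_{\mathbf B_N,\mathbf Q_N}(z)-m^\circ_{\mathbf B_N,\mathbf Q_N}(z)\xrightarrow{N\to\infty}0
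$$
almost surely.

*Proof:* See Appendix I. ∎

Both parts come from the following estimate in fixed dimension. It does not presuppose that the solution is unique.

**Proposition 1** (Exchange estimate). Let $z\in\mathcal D$, $p\ge1$ and $n/N\le c$, and let $\boldsymbol\Theta_i\succeq0$ with $\|\boldsymbol\Theta_i\|\le\theta$. Let $\mathbf x_1,\dots,\mathbf x_n$ be any independent random vectors such that
$$
\big\|\mathbf x_i^{\mathsf H}\mathbf A\mathbf x_i-\langle\boldsymbol\Theta_i\mathbf A\rangle\big\|_p\le\varepsilon\|\mathbf A\|\tag{3}
$$
for all $i$ and all deterministic $\mathbf A\in\mathbb C^{N\times N}$. Then, for every solution $\mathbf e\in\mathcal H_z^n$ of (1) and every deterministic $\mathbf Q$,
$$
\big\|m_{\mathbf B_N,\mathbf Q}(z)-\langle\mathbf Q\mathbf T(z,\mathbf e)\rangle\big\|_p\le C\|\mathbf Q\|\Big(\varepsilon+\frac1N\Big),\tag{4}
$$
where $C$ depends only on $z$, $c$ and $\theta$.

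*Proof:* See Appendix I-B. ∎

The next corollary is not needed for Theorem 1. It shows that the method also reaches the weaker kinds of hypotheses used in [5]–[7].

**Corollary 1.** Let Assumption 1 hold. The convergence in Theorem 1(ii) holds for any independent $\mathbf x_i$ that satisfy (3) with $p=1$ and $\varepsilon=\varepsilon_N\to0$. In particular, fourth moments may replace eighth moments in Assumption 2.

*Proof:* By (4), $E\,m_{\mathbf B_N,\mathbf Q_N}-m^\circ_{\mathbf B_N,\mathbf Q_N}\to0$. Changing one $\mathbf x_i$ changes the resolvent by a matrix of rank at most $2$ and norm at most $2L$. It therefore changes $m_{\mathbf B_N,\mathbf Q_N}$ by at most $b=4Lq/N$.

McDiarmid's inequality [16] states that a real function $f$ of $n$ independent variables, each of which can change it by at most $b$, satisfies $P(|f-Ef|>t)\le2\exp(-2t^2/(nb^2))$. Here $nb^2=O(1/N)$, so the Borel–Cantelli lemma, applied to the real and imaginary parts, gives the first claim. The second follows from Lemma 3 with $p=2$. ∎

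## IV. Conclusion

The deterministic equivalent for per-user correlation follows from one recursion, as do the uniqueness and the Stieltjes property of the solution that defines it. The simplicity has a quantitative cost. The rate $N^{-1/2}$ is not optimal, and the constant in (4) grows very quickly as $z$ approaches $[0,\infty)$. Sharper rates are available in [7]. We have not treated the convergence of the numerical iteration for (1), which is a separate statement [1, Proposition 1] and is not used here.

## Appendix I. Proof of Theorem 1

Part A finds a solution of (1), and Part B proves Proposition 1. Parts C and D deduce statements (i) and (ii).

### A. Existence of a Solution

Fix $N$ and $z\in\mathcal D$, and let $\theta\ge\max_i\|\boldsymbol\Theta_i\|$. By Lemma 1, the continuous map $\mathbf e\mapsto(\langle\boldsymbol\Theta_i\mathbf T(z,\mathbf e)\rangle)_{i\le n}$ sends the nonempty compact convex set
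$$
\{\mathbf e\in\mathcal H_z^n:\ \max_i|e_i|\le\theta L\}
$$
into itself. By Brouwer's theorem it has a fixed point.

### B. Proof of the Exchange Estimate

For $0\le k\le n$, let
$$
\mathbf G_k\triangleq\Bigg(\sum_{j\le k}\mathbf x_j\mathbf x_j^{\mathsf H}+\frac1N\sum_{j>k}\frac{\boldsymbol\Theta_j}{1+e_j}+\mathbf S_N-z\mathbf I_N\Bigg)^{-1},
\qquad
\delta_k\triangleq\sup_{\|\mathbf Q\|\le1}\big\|\langle\mathbf Q(\mathbf G_k-\mathbf G_0)\rangle\big\|_p ,
$$
where the supremum is over deterministic $\mathbf Q$. Since $\mathbf G_0=\mathbf T(z,\mathbf e)$ and $\mathbf G_n=(\mathbf B_N-z\mathbf I_N)^{-1}$, we must bound $\delta_n$. Clearly $\delta_0=0$.

Fix $k\ge1$ and $\mathbf Q$ with $\|\mathbf Q\|\le1$. Define $\mathbf R$ like $\mathbf G_k$, but with the term $j=k$ left out. Then $\mathbf R$ is independent of $\mathbf x_k$. Put
$$
\hat e\triangleq\mathbf x_k^{\mathsf H}\mathbf R\mathbf x_k,\qquad
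\hat a\triangleq\mathbf x_k^{\mathsf H}\mathbf R\mathbf Q\mathbf R\mathbf x_k,\qquad
a\triangleq\langle\boldsymbol\Theta_k\mathbf G_{k-1}\mathbf Q\mathbf R\rangle .
$$
By Lemma 1, $\mathbf R$ and all the $\mathbf G_j$ exist and have norm at most $L$, and $\hat e\in\mathcal H_z$. Hence
$$
|1+e_k|^{-1}\le L,\qquad|1+\hat e|^{-1}\le L,\qquad|a|\le\theta L^2.\tag{5}
$$

The resolvent identity and the Sherman–Morrison formula give
$$
\mathbf R-\mathbf G_{k-1}=\frac{\mathbf R\boldsymbol\Theta_k\mathbf G_{k-1}}{N(1+e_k)},\qquad
\mathbf R-\mathbf G_k=\frac{\mathbf R\mathbf x_k\mathbf x_k^{\mathsf H}\mathbf R}{1+\hat e}.
$$
The first identity shows that $\|\mathbf R-\mathbf G_{k-1}\|\le\theta L^3/N$. Subtracting the second from the first, we get
$$
\operatorname{tr}\mathbf Q(\mathbf G_k-\mathbf G_{k-1})
=\frac{a}{1+e_k}-\frac{\hat a}{1+\hat e}
=\frac{a-\hat a}{1+\hat e}+\frac{a\,(\hat e-e_k)}{(1+e_k)(1+\hat e)}.\tag{6}
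$$

We now use the system (1), which says that $e_k=\langle\boldsymbol\Theta_k\mathbf G_0\rangle$. The two differences in (6) are
$$
\begin{aligned}
\hat a-a&=\big[\hat a-\langle\boldsymbol\Theta_k\mathbf R\mathbf Q\mathbf R\rangle\big]+\langle\boldsymbol\Theta_k(\mathbf R-\mathbf G_{k-1})\mathbf Q\mathbf R\rangle,\\
\hat e-e_k&=\big[\hat e-\langle\boldsymbol\Theta_k\mathbf R\rangle\big]+\langle\boldsymbol\Theta_k(\mathbf R-\mathbf G_{k-1})\rangle+\langle\boldsymbol\Theta_k(\mathbf G_{k-1}-\mathbf G_0)\rangle .
\end{aligned}
$$
By (3), applied conditionally on $\mathbf R$, the square brackets have $L^p$ norms at most $L^2\varepsilon$ and $L\varepsilon$, respectively. The last term of the second line has $L^p$ norm at most $\theta\delta_{k-1}$, by the definition of $\delta_{k-1}$. With $\eta\triangleq L\varepsilon+\theta^2L^3/N$, it follows that
$$
\|\hat a-a\|_p\le L\eta,\qquad\|\hat e-e_k\|_p\le\eta+\theta\delta_{k-1}.\tag{7}
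$$

Insert (5) and (7) into (6), divide by $N$ and take the supremum over $\mathbf Q$. The triangle inequality gives
$$
\delta_k\le\Big(1+\frac{\theta^2L^4}{N}\Big)\delta_{k-1}+\frac{(L^2+\theta L^4)\,\eta}{N}.
$$
Iterating this $n\le cN$ times from $\delta_0=0$ yields
$$
\delta_n\le c\,\exp(c\theta^2L^4)\,(L^2+\theta L^4)\,\eta,
$$
which proves (4). ∎

### C. Uniqueness and the Stieltjes Property

Keep $N$, $n$, $\mathbf S_N$ and the $\boldsymbol\Theta_j$ fixed. For $\ell\ge1$, consider the model of dimension $\ell N$ with $\ell n$ columns
$$
\mathbf B^{(\ell)}=\mathbf S_N\otimes\mathbf I_\ell+\sum_{j=1}^n\sum_{s=1}^{\ell}\mathbf x_{js}\mathbf x_{js}^{\mathsf H},\qquad
\mathbf x_{js}=(\boldsymbol\Theta_j^{1/2}\otimes\mathbf I_\ell)\,\mathbf y_{js},
$$
where all entries of the $\mathbf y_{js}$ are independent and uniform on $\{\pm(\ell N)^{-1/2}\}$. The constants $c=n/N$ and $\theta=\max_j\|\boldsymbol\Theta_j\|$ serve for every $\ell$. By Lemma 3, (3) holds with $p=4$ and $\varepsilon=7\theta/\sqrt{\ell N}$.

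Let $z\in\mathcal D$, and let $\mathbf e\in\mathcal H_z^n$ be any solution of (1). Then $e_{js}\triangleq e_j$ solves the system of the enlarged model, because the corresponding matrix is $\mathbf T(z,\mathbf e)\otimes\mathbf I_\ell$. Proposition 1 with $\mathbf Q=\boldsymbol\Theta_i\otimes\mathbf I_\ell$ therefore gives
$$
e_i=\lim_{\ell\to\infty}f_{i,\ell}(z),\qquad
f_{i,\ell}(z)\triangleq\frac1{\ell N}E\operatorname{tr}\Big[(\boldsymbol\Theta_i\otimes\mathbf I_\ell)\big(\mathbf B^{(\ell)}-z\mathbf I_{\ell N}\big)^{-1}\Big].\tag{8}
$$
The functions $f_{i,\ell}$ do not depend on $\mathbf e$. Hence the solution from Part A is the only one in $\mathcal H_z^n$. Call it $\mathbf e_N(z)$.

Next, give each eigenvalue of $\mathbf B^{(\ell)}$ the weight $\mathbf u^{\mathsf H}(\boldsymbol\Theta_i\otimes\mathbf I_\ell)\mathbf u/(\ell N)$, where $\mathbf u$ is the corresponding vector of an orthonormal eigenbasis. Average over the finitely many choices of signs. The result is a nonnegative measure $\mu_{i,\ell}$ on $[0,\infty)$, of mass $\langle\boldsymbol\Theta_i\rangle$, whose Stieltjes transform is $f_{i,\ell}$.

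These masses are bounded. By Helly's theorem, there is a finite nonnegative measure $\mu_i$ on $[0,\infty)$ such that, along a subsequence, $\int g\,d\mu_{i,\ell}\to\int g\,d\mu_i$ for every continuous $g$ on $[0,\infty)$ that vanishes at infinity. Taking $g(\lambda)=(\lambda-z)^{-1}$ and using (8), we obtain
$$
e_{N,i}(z)=\int\frac{\mu_i(d\lambda)}{\lambda-z}\qquad\text{for all }z\in\mathcal D .
$$
In particular, $e_{N,i}(z)\ge0$ for $z<0$.

Finally, any solution by Stieltjes transforms lies in $\mathcal H_z^n$, and so does any nonnegative solution at $z<0$. Both must equal $\mathbf e_N(z)$. This proves (i).

### D. Almost Sure Convergence

Under Assumptions 1 and 2, Lemma 3 gives (3) with $p=4$ and $\varepsilon=7\nu^2\theta/\sqrt N$ for all large $N$. By Proposition 1,
$$
E\big|m_{\mathbf B_N,\mathbf Q_N}(z)-m^\circ_{\mathbf B_N,\mathbf Q_N}(z)\big|^4=O(N^{-2}).
$$
This is summable in $N$, so Markov's inequality and the Borel–Cantelli lemma prove (ii). ∎

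## Appendix II. Important Lemmas

All three lemmas are standard. We prove them to keep the argument self-contained.

**Lemma 1** (Half-plane bounds). Let $z\in\mathcal D$, with $\mathcal H_z$ and $L$ as in (2).

(a) If $e\in\mathcal H_z$, then $|1+e|\ge1/L$.

(b) Let $\mathbf M=\sum_j\mathbf P_j/(1+b_j)-z\mathbf I$, where the sum is finite, $\mathbf P_j\succeq0$ and $b_j\in\mathcal H_z$ (in particular, $b_j=0$ is allowed). Then $\mathbf M$ is invertible, $\|\mathbf M^{-1}\|\le L$, and $\operatorname{tr}\mathbf P\mathbf M^{-1}\in\mathcal H_z$ for every $\mathbf P\succeq0$.

(c) Every Stieltjes transform $f$ satisfies $f(z)\in\mathcal H_z$.

*Proof:* For $e\in\mathcal H_z$ we have $\Re(\omega(1+e))\ge\Re\omega>0$. This gives (a), and it shows that the reciprocal $\bar\omega/(1+e)$ has positive real part. Since $-\bar\omega z=|z|\omega$, every vector $\mathbf v$ satisfies
$$
\Re\big(\bar\omega\,\mathbf v^{\mathsf H}\mathbf M\mathbf v\big)\ge|z|\,\Re\omega\,\|\mathbf v\|^2\ge\|\mathbf v\|^2/L .
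$$
By Cauchy–Schwarz, $\|\mathbf M\mathbf v\|\ge\|\mathbf v\|/L$, so $\mathbf M$ is invertible and $\|\mathbf M^{-1}\|\le L$. Taking $\mathbf v=\mathbf M^{-1}\mathbf u$ and conjugating gives $\Re(\omega\,\mathbf u^{\mathsf H}\mathbf M^{-1}\mathbf u)\ge0$. As $\mathbf P$ is a sum of matrices $\mathbf u\mathbf u^{\mathsf H}$, (b) follows. For (c), apply (b) to the scalar $\lambda-z$ with $\lambda\ge0$, and integrate. ∎

**Lemma 2** (Martingale moments; cf. [17]). Let $p\in\{2,4\}$, and let $D_1,\dots,D_r\in L^p$ be complex martingale differences. Then
$$
\Big\|\sum_aD_a\Big\|_p^2\le4\sum_a\|D_a\|_p^2 .
$$

*Proof:* For $p=2$ this follows from orthogonality. For $p=4$, put $X=\sum_{b<a}D_b$, $D=D_a$ and $s=\Re(\bar XD)$. Then $E[|X|^2s]=0$ and $|s|\le|X||D|$. Squaring $|X+D|^2=|X|^2+2s+|D|^2$ gives
$$
\begin{aligned}
E|X+D|^4&\le E\big[|X|^4+6|X|^2|D|^2+4|X||D|^3+|D|^4\big]\\
&\le E\big[|X|^4+8|X|^2|D|^2+3|D|^4\big]\le\big(\|X\|_4^2+4\|D\|_4^2\big)^2 ,
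\end{aligned}
$$
where we used $2|X||D|\le|X|^2+|D|^2$ and then Cauchy–Schwarz. Take square roots and use induction on $a$. ∎

**Lemma 3** (Quadratic forms; cf. [15, Lemma B.26]). Let $p\in\{2,4\}$. Let $\boldsymbol\xi\in\mathbb C^r$ have independent entries of mean zero and variance one, with $\|\xi_a\|_{2p}\le\nu$. For a deterministic $\boldsymbol\Psi\in\mathbb C^{N\times r}$, put $\mathbf x=\boldsymbol\Psi\boldsymbol\xi/\sqrt N$ and $\boldsymbol\Theta=\boldsymbol\Psi\boldsymbol\Psi^{\mathsf H}$. Then, for every deterministic $\mathbf A$,
$$
\big\|\mathbf x^{\mathsf H}\mathbf A\mathbf x-\langle\boldsymbol\Theta\mathbf A\rangle\big\|_p\le\frac{7\nu^2\|\boldsymbol\Theta\|\,\|\mathbf A\|}{\sqrt N}.
$$

*Proof:* Let $\mathbf M=\boldsymbol\Psi^{\mathsf H}\mathbf A\boldsymbol\Psi$. Its rank is at most $N$, so $\|\mathbf M\|_F\le\sqrt N\|\boldsymbol\Theta\|\|\mathbf A\|$. The variable to be bounded is $\frac1N\sum_aD_a$, with the martingale differences
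$$
D_a=M_{aa}(|\xi_a|^2-1)+\bar\xi_a\sum_{b<a}M_{ab}\xi_b+\xi_a\sum_{b<a}M_{ba}\bar\xi_b .
$$
Note that $\nu\ge1$. Independence and Lemma 2, applied to the two inner sums, give
$$
\|D_a\|_p\le2\nu^2\Bigg[|M_{aa}|+\Big(\sum_{b<a}|M_{ab}|^2\Big)^{1/2}+\Big(\sum_{b<a}|M_{ba}|^2\Big)^{1/2}\Bigg].
$$
Hence $\sum_a\|D_a\|_p^2\le12\nu^4\|\mathbf M\|_F^2$. A second application of Lemma 2 gives $\|\sum_aD_a\|_p\le\sqrt{48}\,\nu^2\|\mathbf M\|_F$, and the claim follows. ∎
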